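\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bF}{{\mathbb F}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{The isomorphism problem for abelian restricted Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over every field of characteristic $p>0$, we construct non-isomorphic abelian restricted Lie algebras of countable dimension with isomorphic restricted enveloping algebras. We also give $p$-nil examples over every sufficiently large field, and five-dimensional $p$-nilpotent examples over every imperfect field.
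\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $L$ be a restricted Lie algebra over a field $k$ of characteristic $p>0$. Its restricted enveloping algebra $u(L)$ is the Lie-theoretic counterpart of a modular group algebra. As a Hopf algebra it determines $L$, and the restricted isomorphism problem asks when the underlying associative algebra already does so; see the survey \cite{Us15}. The question is modelled on the modular isomorphism problem for $p$-groups. Without commutativity assumptions, both are now known to have negative answers \cite{GMR22, GM26}.

The commutative theory has so far pointed in the opposite direction. An abelian $p$-group is determined by its group algebra over $k$ if it is finite \cite{De56}, countable \cite{Be67}, or simply presented \cite{Ma88}, and a long-standing conjecture predicts the same for all abelian $p$-groups. The conjecture is usually studied together with the direct factor problem, which asks whether the group splits off from the units of its group algebra \cite{Ma88, HU90}. Abelian restricted Lie algebras give the equal characteristic version of these questions, in which $\bZ$ is replaced by the twisted polynomial ring generated by the $p$-map. Here Usefi \cite{Us10} proved that a finite-dimensional abelian $L$ is determined by $u(L)$ in two cases: when $k$ is algebraically closed, and when $k$ is perfect and $L$ is $p$-nilpotent. Hypotheses of this kind are natural, because the enveloping algebra of a torus only remembers the underlying Galois set of a Galois module. The problem is thus of interest when $k$ is algebraically closed or when the $p$-map is locally nilpotent.

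In this note, we show that the answer is negative in both settings, even when the two conditions are imposed together. To our knowledge, no abelian counterexample was previously known in either of them.

Let $R=k[F]$ be the twisted polynomial ring, with $F\lambda=\lambda^pF$ for $\lambda\in k$. An abelian restricted Lie algebra is the same thing as a left $R$-module $L$, with $F$ acting as the $p$-map, and
\[
u(L)=\Sym(L)/(x^p-Fx : x\in L).
\]
We call $L$ \emph{$p$-nil} if each of its elements is killed by a power of $F$. This is the analogue of being an abelian $p$-group. Set $\beth_0=\aleph_0$ and $\beth_{n+1}=2^{\beth_n}$.

\begin{thm}\label{thm: main}
Let $k$ be a field of characteristic $p>0$. There are non-isomorphic abelian restricted Lie algebras $L$ and $L'$ over $k$ with
\[
u(L)\cong u(L')
\]
as augmented $k$-algebras. Such a pair exists in each of the following classes:
\begin{enumerate}
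\item algebras of countable dimension, for every $k$;
\item $p$-nil algebras, if the cardinality of $k$ exceeds $\beth_{p-1}$;
\item $p$-nilpotent algebras of dimension five, if $k$ is imperfect.
\end{enumerate}
\end{thm}

\begin{rem}
\begin{enumerate}
\item Neither of Usefi's two results extends to infinite dimension. Moreover, part (3) and \cite{Us10} together show that finite-dimensional $p$-nilpotent abelian algebras over $k$ are determined by their restricted enveloping algebras if and only if $k$ is perfect.
\item For parts (1) and (2), we construct an $R$-module $M$ that is not a direct summand of $u(M)$, so the analogue of the direct factor problem has a negative answer too. The obstruction lives on a finite diagram of vector spaces, and $M$ is a colimit built to retain that diagram.
\item Once the dimension is unrestricted, there is no bound on the cardinality of a family of pairwise non-isomorphic algebras with the same restricted enveloping algebra. See Corollary \ref{cor: families}.
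\item The size of $k$ enters part (2) through the Erd\H{o}s--Rado theorem. We do not decide the $p$-nil case over small perfect fields such as $\overline{\bF}_p$, and we make no claim about abelian $p$-groups.
\end{enumerate}
\end{rem}

\section{Modules and enveloping algebras}

\subsection{The augmentation ideal}
Throughout, a module means a left $R$-module. A commutative $k$-algebra $B$, with or without unit, is a module via $Fb=b^p$. For unital $B$, restriction gives a natural bijection
\begin{equation}\label{eq: adjunction}
\Hom_{k\text{-alg}}(u(L),B)=\Hom_R(L,B).
\end{equation}
We write $\tilde f$ for the algebra homomorphism extending $f:L\to B$. The augmentation of $u(L)$ corresponds to the zero map $L\to k$, and we denote its kernel by $I(L)$. By the restricted Poincar\'e--Birkhoff--Witt theorem \cite[Chapter V]{Ja62}, the map $L\to u(L)$ is injective. We therefore regard $L$ as a submodule of $I(L)$. A \emph{retraction} for $L$ is an $R$-linear map $r:I(L)\to L$ that restricts to the identity on $L$.

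For $h\geq 0$, let $L^{(h)}$ be the $k$-span of $F^hL$. It is a submodule, and it is functorial in $L$. We call $L$ \emph{bounded} if $L^{(h)}=0$ for some $h$. Bounded modules are closed under extensions. Since $I(L)^{(h)}$ is spanned by the $p^h$-th powers of elements of $I(L)$, it is closed under multiplication.

\begin{lem}\label{lem: retraction}
If the identity map of a module $M$ factors, as a map of modules, through a commutative $k$-algebra $J$ (not necessarily unital), then $M$ has a retraction.
\end{lem}
\begin{proof}
Let $i:M\to J$ and $q:J\to M$ be $R$-linear with $qi=\id_M$. Adjoin a unit to $J$. The algebra homomorphism $\tilde\imath:u(M)\to k\oplus J$ is $R$-linear and maps $I(M)$ into $J$. Then $q\circ\tilde\imath|_{I(M)}$ is a retraction.
\end{proof}

We now view $I(M)$ as an abelian restricted Lie algebra in its own right.

\begin{prop}\label{prop: pair}
Let $M$ be a module, and put
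\[
L=I(M),\qquad L'=M\oplus \bigl(I(M)/M\bigr).
\]
Then $u(L)\cong u(L')$ as augmented algebras. If $M$ has no retraction, then $L\not\cong L'$.
\end{prop}
\begin{proof}
Let $B$ be a unital commutative $k$-algebra. Identify $\Hom_R(I(M)/M,B)$ with the set of $R$-linear maps $I(M)\to B$ that vanish on $M$, and consider
\[
\Hom_R(M,B)\times\Hom_R(I(M)/M,B)\to \Hom_R(I(M),B),\qquad (f,g)\mapsto \tilde f|_{I(M)}+g.
\]
This map is bijective. Its inverse sends $\psi$ to $(f,\psi-\tilde f|_{I(M)})$, where $f=\psi|_M$. It is natural in $B$ and takes $(0,0)$ to $0$. By \eqref{eq: adjunction} and the Yoneda lemma, it comes from an isomorphism of augmented algebras $u(L)\cong u(L')$.

If $L\cong L'$, then $\id_M$ factors through the algebra $I(M)$, and Lemma \ref{lem: retraction} provides a retraction.
\end{proof}

Geometrically, the extension of commutative group schemes attached to $M\subset I(M)$ always has a scheme-theoretic section. We have to arrange that it has no section which is a homomorphism.

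\subsection{A finite diagram}
For the rest of the note, let
\[
V=\bF_p^{\,p+1}.
\]
It is classical that the Frobenius map $W\to\Sym^pW$ has no left inverse that is functorial in the $\bF_p$-vector space $W$; see for instance \cite{FLS94}. We need the sharper fact that a left inverse already fails to exist on the diagram of subspaces of $V$ and their inclusions.

\begin{lem}\label{lem: finite}
There is no symmetric multilinear map $\rho:V^p\to V$ such that
\[
\rho(v,\dots,v)=v\quad\text{and}\quad \rho(v_1,\dots,v_p)\in\langle v_1,\dots,v_p\rangle
\]
for all $v,v_1,\dots,v_p\in V$.
\end{lem}
\begin{proof}
Suppose that $\rho$ exists. Fix $x_1,\dots,x_{p-1}\in V$ and let $X$ be their span. The linear map $y\mapsto\rho(x_1,\dots,x_{p-1},y)$ preserves $X$, and the induced endomorphism of $V/X$ preserves every line. It is therefore a scalar, which we call $\mu(x_1,\dots,x_{p-1})$.

The function $\mu$ is symmetric. It is also multilinear. Indeed, given $x_1,x_1',x_2,\dots,x_{p-1}$, we can choose $y$ outside their span because $\dim V=p+1$. The additivity of $\rho(-,x_2,\dots,x_{p-1},y)$, read modulo that span, gives the additivity of $\mu$ in its first variable.

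Define a multilinear map by
\[
\rho'(v_1,\dots,v_p)=\rho(v_1,\dots,v_p)-\sum_{i=1}^p\mu(v_1,\dots,\widehat{v_i},\dots,v_p)\,v_i .
\]
By the definition of $\mu$, this vector lies in $\langle v_j: j\neq i\rangle$ for each $i$. Hence it vanishes when $v_1,\dots,v_p$ are linearly independent.

Now take a basis $v,y_1,\dots,y_p$ of $V$. Write $v=(v+y_i)-y_i$ in the $i$-th argument of $\rho'(v,\dots,v)$ and expand. The arguments of each resulting term are linearly independent, so $\rho'(v,\dots,v)=0$. It follows that
\[
v=\rho(v,\dots,v)=p\,\mu(v,\dots,v)\,v=0,
\]
a contradiction.
\end{proof}

\subsection{Adjoining roots}\label{ss: roots}
A module homomorphism need not respect a chosen family of subspaces, but it does respect divisibility by $F$. We will record the subspaces of $V$ in a filtration, and then turn the filtration into divisibility by adjoining roots. The latter is a standard device in the theory of abelian groups; compare \cite{RW79}.

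Let $P$ be a module with a chain of submodules
\[
P\supset P_0\supset P_1\supset P_2\supset\cdots
\]
such that every $P/P_n$ is bounded. Choose a generating set $X_n$ of each $P_n$. We define modules
\[
P=M_{-1}\subset M_0\subset M_1\subset\cdots
\]
with $M_n/P$ bounded, by induction on $n$. Given $M_{n-1}$, the module $M_{n-1}/P_n$ is bounded, so we can choose $h_n\geq 1$ with
\begin{equation}\label{eq: hn}
M_{n-1}^{(h_n)}\subset P_n .
\end{equation}
Let
\[
M_n=\Bigl(M_{n-1}\oplus\bigoplus_{x\in X_n}Re_{n,x}\Bigr)\Big/\sum_{x\in X_n}R\,(F^{h_n}e_{n,x}-x).
\]
Right multiplication by $F^{h_n}$ is injective on $R$, so $M_{n-1}\to M_n$ is injective. Its cokernel is killed by $F^{h_n}$, and hence $M_n/P$ is bounded. We call
\[
M=\bigcup_n M_n
\]
a \emph{root module} of $(P,P_\bullet)$.

\begin{lem}\label{lem: height}
For every $n\geq 0$, we have $M_{n-1}\cap M^{(h_n)}=P_n$.
\end{lem}
\begin{proof}
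The left-hand side is a submodule containing $X_n$, so it contains $P_n$. Conversely, the quotient map $M_{n-1}\to M_{n-1}/P_n$ extends to $M$ by sending $e_{n',x}$ to zero for all $n'\geq n$. This respects the relations because $X_{n'}\subset P_n$. By \eqref{eq: hn}, the extension kills $M^{(h_n)}$, which gives the other inclusion.
\end{proof}

\begin{lem}\label{lem: products}
Let $r:I(M)\to M$ be $R$-linear, let $a_1,\dots,a_p\in P$, and let $n,d\geq 0$. If $r(a_1\cdots a_p)\in M_{n-1}$ and $F^da_i\in P_n$ for all $i$, then
\[
F^d\,r(a_1\cdots a_p)\in P_n .
\]
\end{lem}
\begin{proof}
Each $F^da_i$ lies in $M^{(h_n)}\subset I(M)^{(h_n)}$. Therefore
\[
F^d(a_1\cdots a_p)=(F^da_1)\cdots(F^da_p)\in I(M)^{(h_n)}.
\]
Applying $r$, we find that $F^dr(a_1\cdots a_p)$ lies in $M^{(h_n)}$. It also lies in $M_{n-1}$, so Lemma \ref{lem: height} applies.
\end{proof}

\section{Proof of the theorem}

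\subsection{Imperfect fields}
We begin with part (3), where the isomorphism can be written down by hand. Choose $t\in k\setminus k^p$. Let $L$ have basis $x,x_1,x_2,y,z$ and $p$-map
\[
Fx=x_1,\qquad Fx_1=x_2,\qquad Fx_2=0,\qquad Fy=tx_1,\qquad Fz=tx_2 .
\]
Define $L'$ in the same way, except that $Fz=0$. Put $A=k[x,y]/(x^{p^3},\,y^p-tx^p)$. Then
\[
u(L)=A[z]/(z^p-tx^{p^2}),\qquad u(L')=A[z]/(z^p).
\]
In $A$ we have $(x^{p-1}y)^p=tx^{p^2}$. Hence the $A$-algebra map $z\mapsto z+x^{p-1}y$ is an isomorphism $u(L)\to u(L')$, and it respects augmentations.

On $L$, the $p$-map is given by
\[
F(ax+by+cx_1+dz+ex_2)=(a^p+tb^p)\,x_1+(c^p+td^p)\,x_2 .
\]
Since $t\notin k^p$, its kernel is $kx_2$. On $L'$, the kernel is $kx_2\oplus kz$. Thus $L\not\cong L'$, and Theorem \ref{thm: main}(3) follows.

\subsection{An obstruction to retractions}
The remaining two parts share the following argument, which extracts from a retraction a map of the kind excluded by Lemma \ref{lem: finite}.

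Let $K$ be an algebraic closure of $k$. For a subspace $W\subset V$, write $W_K=K\otimes_{\bF_p}W$. The additive map
\[
\varphi:V_K\to V_K,\qquad \lambda\otimes v\mapsto\lambda^p\otimes v,
\]
is bijective and maps each $W_K$ onto itself. For $N\in\{2,3,\dots\}\cup\{\infty\}$, let
\[
D_N=\bigoplus_{a\in\bZ,\ a<N}V_K,
\]
and write $[\xi]_a$ for the component of $\xi\in D_N$ in degree $a$. We make $D_N$ a module by letting $k$ act by scalars and setting $[F\xi]_a=\varphi([\xi]_{a-1})$ for all $a<N$. The degrees are not bounded below, so $F$ is surjective on $D_N$.

\begin{prop}\label{prop: obstruction}
Let $M$ be a root module of $(P,P_\bullet)$, and let $n_0\geq 0$. Suppose we are given an $\bF_p$-linear map $\iota:V\to P$ and an $R$-linear map $\pi:P\to D_N$ with the following properties.
\begin{itemize}
\item[(a)] For every $v\in V$, the element $\pi\iota(v)$ is $1\otimes v$, placed in degree $0$.
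\item[(b)] For every subspace $W\subset V$, there are integers $n>n_0$ and $d\geq 0$, with $d+1<N$, such that
\[
F^d\iota(W)\subset P_n\quad\text{and}\quad [\pi(P_n)]_{d+1}\subset W_K .
\]
\end{itemize}
Then there is no retraction $r$ for $M$ such that $r(\iota(v_1)\cdots\iota(v_p))\in M_{n_0}$ for all $v_1,\dots,v_p\in V$.
\end{prop}
\begin{proof}
Since $F$ is surjective on $D_N$, we can extend $\pi$ to $M$ by sending each $e_{n,x}$ to a preimage of $\pi(x)$ under $F^{h_n}$. Suppose that $r$ exists, and define
\[
\rho_K(v_1,\dots,v_p)=\bigl[\pi\, r(\iota(v_1)\cdots\iota(v_p))\bigr]_1\in V_K .
\]
This map is symmetric and $\bF_p$-multilinear. As $\iota(v)^p=F\iota(v)$ belongs to $M$, it is fixed by $r$. So (a) gives $\rho_K(v,\dots,v)=1\otimes v$.

Given $v_1,\dots,v_p$, let $W$ be their span, and choose $n$ and $d$ as in (b). The element $b=r(\iota(v_1)\cdots\iota(v_p))$ lies in $M_{n_0}\subset M_{n-1}$. Lemma \ref{lem: products} shows that $F^db\in P_n$. Consequently
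\[
\varphi^d\bigl(\rho_K(v_1,\dots,v_p)\bigr)=[\pi(F^db)]_{d+1}\in W_K ,
\]
and hence $\rho_K(v_1,\dots,v_p)\in W_K$.

Finally, choose an $\bF_p$-linear map $\epsilon:K\to\bF_p$ with $\epsilon(1)=1$. Then $\rho=(\epsilon\otimes\id_V)\circ\rho_K$ contradicts Lemma \ref{lem: finite}.
\end{proof}

\subsection{Countable dimension}\label{ss: countable}
Let $k$ be arbitrary. Choose a sequence $W_0,W_1,\dots$ in which every subspace of $V$ occurs infinitely often, and set
\[
P=R\otimes_{\bF_p}V,\qquad P_n=RF^{2n}\otimes W_n+RF^{2n+2}\otimes V .
\]
The $P_n$ form a descending chain of finitely generated submodules with bounded quotients. Let $M$ be a root module formed with finite generating sets $X_n$. Then $M$ has countable dimension, and so does $I(M)$.

Suppose that $r$ is a retraction for $M$. Put $\iota(v)=1\otimes v$. Since $V$ is finite, all the elements $r(\iota(v_1)\cdots\iota(v_p))$ lie in a single $M_{n_0}$. Let $\pi:P\to D_\infty$ be the $R$-linear map that sends $\lambda F^a\otimes v$ to $\lambda\otimes v$ in degree $a$. Condition (a) of Proposition \ref{prop: obstruction} is clear. For (b), take $n>n_0$ with $W_n=W$, and take $d=2n$. The proposition now gives a contradiction.

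Thus $M$ has no retraction, and Theorem \ref{thm: main}(1) follows from Proposition \ref{prop: pair}.

\subsection{The \texorpdfstring{$p$}{p}-nil case}\label{ss: nil}
In \S\ref{ss: countable}, a single copy of $V$ was carried arbitrarily deep into the filtration by powers of $F$. In a $p$-nil module this copy would eventually be killed. We will instead use many copies of $V$, and reach the deep part of the filtration by taking linear combinations of them. To obtain one bound $n_0$ that serves infinitely many copies and their mixed products, we use the following theorem \cite{ER56}; see also \cite[Theorem 9.6]{Je03}.

\begin{thm}[Erd\H{o}s--Rado]\label{thm: ER}
Let $S$ be a set of cardinality greater than $\beth_{p-1}$. For every colouring of the $p$-element subsets of $S$ with countably many colours, there is an uncountable subset $Z\subset S$ all of whose $p$-element subsets have the same colour.
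\end{thm}

Assume from now on that $|k|>\beth_{p-1}$. Let $C$ be the $k$-vector space of all sequences $c=(c(0),c(1),\dots)$ in $k$, and let
\[
C_j=\{c\in C: c(0)=\dots=c(j-1)=0\}.
\]
List the subspaces of $V$ as $W_0,\dots,W_{m-1}$, and put $N=2m$. Define
\[
P=(R/RF^N)\otimes_k(C\otimes_{\bF_p}V).
\]
In other words, $P$ is the module generated by the vector space $C\otimes V$, subject only to $F^N=0$. For $n=jm+i$ with $0\leq i<m$, let $P_n$ be the submodule generated by
\begin{equation}\label{eq: generators}
C_{j+1}\otimes V,\qquad F^{2i}(C_j\otimes W_i),\qquad F^{2i+2}(C_j\otimes V).
\end{equation}
These submodules form a descending chain. Indeed, $P_{n+1}$ lies in the submodule generated by the third set in \eqref{eq: generators} if $i<m-1$, and in the submodule generated by the first set if $i=m-1$.

Let $M$ be a root module of $(P,P_\bullet)$. Since $P$ is bounded, so is every $M_n$. Hence $M$ is $p$-nil. The ideal $I(M)$ is generated by nilpotent elements of a commutative ring, so it is $p$-nil as well. Both algebras of Proposition \ref{prop: pair} are therefore $p$-nil, and Theorem \ref{thm: main}(2) is a consequence of the next statement.

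\begin{prop}
The module $M$ has no retraction.
\end{prop}
\begin{proof}
Suppose that $r$ is a retraction. For $t\in k$, let $c_t=(1,t,t^2,\dots)\in C$. These vectors are linearly independent, by the Vandermonde determinant. If $s$ is a $p$-element subset of $k$, there are only finitely many elements
\begin{equation}\label{eq: monomials}
r\bigl((c_{t_1}\otimes v_1)\cdots(c_{t_p}\otimes v_p)\bigr),\qquad t_1,\dots,t_p\in s,\quad v_1,\dots,v_p\in V,
\end{equation}
where repetitions among the $t_l$ are allowed. Colour $s$ by the least $n\geq 0$ such that $M_n$ contains all of them. By Theorem \ref{thm: ER}, there is an infinite set $Z\subset k$ all of whose $p$-element subsets have the same colour $n_0$. Any $t_1,\dots,t_p\in Z$ lie in a common $p$-element subset of $Z$, so the corresponding elements \eqref{eq: monomials} belong to $M_{n_0}$.

The span of $\{c_t: t\in Z\}$ has infinite dimension, while $C_{n_0+1}$ has finite codimension in $C$. So their intersection contains a nonzero vector $z$. Let $j>n_0$ be the index of its first nonzero coordinate, and rescale $z$ so that $z(j)=1$. Put
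\[
\iota(v)=z\otimes v .
\]
Expanding $z$ in the vectors $c_t$ and using the $k$-linearity of $r$, we see that
\[
r(\iota(v_1)\cdots\iota(v_p))\in M_{n_0}\qquad\text{for all } v_1,\dots,v_p\in V .
\]

The degree $0$ part of $D_N$ is killed by $F^N$. Hence there is a unique $R$-linear map $\pi:P\to D_N$ that sends $c\otimes v$ to $c(j)\otimes v$ in degree $0$. Condition (a) of Proposition \ref{prop: obstruction} holds because $z(j)=1$.

To check (b) for $W=W_i$, take $n=jm+i$ and $d=2i$. Then $n>n_0$ and $d+1<N$. We have $F^d\iota(W_i)\subset P_n$ because $z\in C_j$. The map $\pi$ kills the first set in \eqref{eq: generators}. It sends the second into $(W_i)_K$ in degree $2i$, and it sends the third into degree $2i+2$, or to zero if $2i+2=N$. As $F$ raises degrees by one and $\varphi$ preserves $(W_i)_K$, we get $[\pi(P_n)]_{2i+1}\subset (W_i)_K$. This proves (b), and Proposition \ref{prop: obstruction} gives a contradiction.
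\end{proof}

This completes the proof of Theorem \ref{thm: main}.

\subsection{Large families}
We finish by passing from pairs to families.

\begin{cor}\label{cor: families}
For every field $k$ of characteristic $p$ and every cardinal $\nu$, there are at least $\nu$ pairwise non-isomorphic abelian restricted Lie algebras over $k$ with isomorphic restricted enveloping algebras. If $|k|>\beth_{p-1}$, they can all be chosen $p$-nil.
\end{cor}
\begin{proof}
Let $M$ be the module of \S\ref{ss: countable}, or that of \S\ref{ss: nil} for the second assertion, and let $L,L'$ be as in Proposition \ref{prop: pair}. Both have the same infinite dimension $\delta$. Choose a cardinal $\theta$ such that there are at least $\nu$ cardinals $\kappa$ with $\delta\leq\kappa\leq\theta$. For each of them, put
\[
L_\kappa=L^{\oplus\theta}\oplus (L')^{\oplus\kappa}.
\]
By \eqref{eq: adjunction}, the functor $u$ takes direct sums to coproducts of commutative algebras. Since $u(L)\cong u(L')$ and $\theta+\kappa=\theta$, every $u(L_\kappa)$ is isomorphic to $u(L^{\oplus\theta})$.

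Suppose that $L_\kappa\cong L_{\kappa'}$ with $\kappa'<\kappa$. Then $L_\kappa=J\oplus E$, where $J\cong L^{\oplus\theta}$ and $\dim E=\kappa'$. In the defining decomposition of $L_\kappa$, the submodule $E$ projects nontrivially to at most $\kappa'$ summands. One of the $\kappa$ copies of $M$ in that decomposition therefore has a projection $q:L_\kappa\to M$ with $q(E)=0$. It follows that $\id_M$ factors through $L_\kappa/E\cong J$. But $J\cong I(M)^{\oplus\theta}$ underlies a commutative algebra, with componentwise multiplication. By Lemma \ref{lem: retraction}, $M$ would have a retraction, which is impossible.
\end{proof}

\end{document}
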